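\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\bar Y}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[An invariance principle for heavy tailed ergodic sums]{An almost sure invariance principle for heavy tailed ergodic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

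\begin{abstract}
We prove that ergodic sums with tail index $s\in(0,2)$ can be approximated almost surely, with a polynomial gain, by random walks with independent steps. The dynamical assumption is exponential loss of memory. It holds for expanding maps, for the standard classes of partially hyperbolic diffeomorphisms, and for a diagonal flow on the space of lattices started from a self-similar measure. Large values may form arbitrary clusters, in which case the approximation is interrupted on a sparse set of times. Without clusters, and for power tails, the sums stay within $O(n^{1/s-\lambda})$ of a stable L\'evy process. We deduce functional and one-sided laws of the iterated logarithm, and invariance principles for Diophantine sums in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent, identically distributed, positive random variables with $\PP(X_k>t)\sim t^{-s}$, where $0<s<2$, and let $S_n$ be their partial sums, suitably centered. Two mechanisms govern the almost sure fluctuations of $S_N/N^{1/s}$. Upward fluctuations come from a few exceptionally large summands and are measured in powers of $\ln N$ \cite{Chover,PV}. Downward fluctuations come from a shortage of large summands and are measured by an iterated logarithm \cite{Fristedt,Z64,Wichura}. When the tail is known with a power saving, both follow from one statement: $S_n$ can be coupled with a stable L\'evy process so that the difference is polynomially smaller than $n^{1/s}$ (see \cite{Stout,BD}). This is the heavy tailed form of the almost sure invariance principle (ASIP) of Strassen \cite{Strassen}.

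For ergodic sums with finite variance the ASIP is known in great generality \cite{MN,G10}. For infinite variance most results concern convergence in distribution \cite{AD,G04,TK,MZ,FFT}. Dolgopyat and Liu \cite{DL} asked what replaces Strassen's law of the iterated logarithm (LIL) for systems with non-Gaussian limits. They treated expanding circle maps and observables with a power singularity, and described the limit points under the normalization $N^{1/s}(\ln N)^\alpha$ as step functions with a bounded number of jumps. In place of an invariance principle they used the multiple Borel--Cantelli lemma of \cite{DFL}.

Here we prove the invariance principle itself, for a class of systems which need not have any Markov structure. If the system loses memory exponentially fast and the tail of the observable is $O(t^{-s})$, then
$$
S_n=\xi_1+\dots+\xi_n+O\big(n^{\frac1{2s}+\frac14}(\ln n)^c\big)
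$$
almost surely, for all $n$ outside a polynomially sparse set. The $\xi_k$ are independent and identically distributed, and $\frac1{2s}+\frac14<\frac1s$ for every $s<2$. Neither regular variation nor any assumption on the recurrence of the singular set is needed. If large values do not cluster and the tails are power laws, then no times have to be excluded and the walk can be replaced by a stable L\'evy process, still with a polynomial gain. We obtain the limit set of \cite{DL} in all dimensions and for general slowly varying corrections to $N^{1/s}$. We also obtain the true LIL for downward fluctuations. The initial distribution may be singular, which allows applications to rational approximations of typical points of self-similar sets.

Three groups of earlier results are close to ours.

The first consists of almost sure results for ergodic sums with infinite variance. Auer and Liu \cite{AL} prove trimmed strong laws and distributional limit theorems, at slowly recurrent singularities, for systems which are exponentially mixing of all orders. Our mixing hypothesis is stronger than theirs. It holds for the partially hyperbolic examples they list, and it yields an approximation of the whole trajectory. B\'alint and Terhesiu \cite{BT} treat the infinite horizon Lorentz gas. There $s=2$ and the limit is Gaussian, a case we do not consider. We know of no earlier almost sure approximation by a stable process for systems without a Markov structure.

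The second concerns Diophantine approximation. Central limit theorems for the number of approximants are proved in \cite{DFV,BG}. Stable laws for Diophantine sums, in dimension one and for Lebesgue measure, are proved in \cite{BFH}. Our results for fractal measures use the equidistribution theorem of B\'enard, He and Zhang \cite{BHZ}.

The third is the source of our tools. Comparing rare events with independent ones through their conditional probabilities goes back to Serfling \cite{Serfling} and Durrett--Resnick \cite{DR}. Describing a cluster from the position of its maximum is customary in extreme value theory, see \cite{DH}. The passage from a random walk to a stable process follows \cite{Stout}. The new step is a rule which moves the mass of each cluster to a single time and works on all scales at once. It turns the ergodic sum into a sum whose large terms are isolated and have one fixed law.

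Section~\ref{ScResults} contains the statements and deduces the general theorems from a coupling lemma and a lemma on clusters. The latter is proved in Section~\ref{ScClusters}. The hypotheses are checked for the examples in the two appendices.

\section{An ASIP for systems with loss of memory}\label{ScResults}

\subsection{The main results}
Let $f$ be a Lipschitz map of a separable metric space $(\cM,\dist)$ preserving a Borel probability measure $\mu$. The initial point $y$ is chosen according to a Borel probability measure $P$. The basic case is $P=\mu$. We write $\mu(A)=\int A\,\rd\mu$, and $\|A\|$ for the sum of the supremum norm and the Lipschitz constant of $A$. Products of copies of $\cM$ carry the maximum distance.

We assume \textbf{exponential loss of memory}: there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\tag{M}\label{M}
\left|\int F(y,fy,\dots,f^ny)\,\big(A(f^{n+k}y)-\mu(A)\big)\,\rd P(y)\right|\le C\theta^k\|F\|\,\|A\|
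\end{equation}
for all $n,k\ge0$ and all bounded Lipschitz functions $F$ on $\cM^{n+1}$ and $A$ on $\cM$.

A Borel function $\phi:\cM\to\RR$ is \textbf{regular} if there is $b>0$ with the following property. For every small $\delta>0$ there is a Borel set $G_\delta$ with $\mu(G_\delta)\ge1-\delta$ such that
$$
|\phi(y)-\phi(z)|\le\delta\quad\text{whenever } y\in G_\delta\text{ and }\dist(y,z)\le\delta^b.
$$
This allows power singularities, discontinuities along hypersurfaces, and growth in a cusp. Put
$$
X_k=\phi(f^ky),\qquad S_n=X_1+\dots+X_n,\qquad \gamma=\frac1{2s}+\frac14 .
$$
Let $R_n$ be the \emph{second} largest of the numbers $|X_k|$ with $|k-n|\le(\ln n)^3$. We enlarge the space $(\cM,P)$ by independent randomness when needed, and denote the resulting probability by $\PP$.

\begin{Thm}\label{ThWalk}
Assume \eqref{M}. Let $0<s<2$, and let $\phi$ be regular with $\mu(|\phi|>t)=O(t^{-s})$. Then there are a constant $c$, a law $\nu$ depending only on $(f,\mu,\phi)$, and independent random variables $\xi_k$ with law $\nu$ such that almost surely
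$$
\big|S_n-(\xi_1+\dots+\xi_n)\big|\le(\ln n)^c\,(n^\gamma+R_n)\quad\text{for all large }n.
$$
Moreover, $P(R_n>n^\gamma)\le(\ln n)^c\,n^{-s\gamma}$ for large $n$.
\end{Thm}

The term $R_n$ accounts for a cluster of large values which is in progress at time $n$. Such a term is unavoidable: if $\phi$ is singular at a fixed point, then one close visit produces several consecutive summands of comparable size. By the last assertion, Markov's inequality and the Borel--Cantelli lemma, almost surely only $O(N^{1/2-s/4}(\ln N)^{c+2})$ times $n\le N$ have $R_n>n^\gamma$. The same assertion shows that $S_n$ and the random walk have the same limit laws under any normalization exceeding $n^{\gamma+\eps}$. We do not claim that $\gamma$ is optimal.

We say that large values \textbf{do not cluster} if for some $\kappa\in(0,1]$ and all large $t$
\begin{equation}\tag{N}\label{N}
\mu\big(|\phi|>t,\ |\phi\circ f^k|>t\big)\le Ct^{-s(1+\kappa)}\quad\text{for }1\le k\le(\ln t)^4 .
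\end{equation}

\begin{Thm}\label{ThStable}
In the setting of Theorem~\ref{ThWalk}, assume \eqref{N} and
\begin{equation}\label{Tail}
\mu(\pm\phi>t)=c_\pm t^{-s}+O(t^{-s-\delta})
\end{equation}
for some $\delta>0$, where $c_++c_->0$. Then there are $\lambda>0$ and an $s$-stable L\'evy process $L$ such that
$$
S_n=L(n)+O(n^{1/s-\lambda})\quad\text{almost surely.}
$$
The law of $L$ depends only on $(f,\mu,\phi)$. Its L\'evy measure gives mass $c_+t^{-s}$ to $(t,\infty)$ and $c_-t^{-s}$ to $(-\infty,-t)$. If $s<1$ then $L$ is strictly stable, and if $s>1$ then $\EE L(1)=\mu(\phi)$.
\end{Thm}

To state the laws of the iterated logarithm, set
$$
a_N=0\ \ (s<1),\qquad a_N=(c_+-c_-)N\ln N\ \ (s=1),\qquad a_N=N\mu(\phi)\ \ (s>1).
$$
Let $\HH_r$ be the set of right continuous step functions on $[0,1]$ which vanish at $0$ and have at most $r$ jumps. Upward jumps are allowed only if $c_+>0$, and downward jumps only if $c_->0$.

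\begin{Cor}\label{CorLIL}
Under the hypotheses of Theorem~\ref{ThStable} the following hold almost surely.

\noindent(a) Let $\ell$ be positive, nondecreasing and slowly varying, and let $r\ge0$ be an integer with
$$
\sum_k\ell(2^k)^{-rs}=\infty,\qquad\sum_k\ell(2^k)^{-(r+1)s}<\infty .
$$
Then the uniform distance from
$$
W_N(t)=\frac{S_{\lfloor Nt\rfloor}-t\,a_N}{N^{1/s}\ell(N)}
$$
to $\HH_r$ tends to zero, and the set of limit points of $(W_N)$ in the Skorokhod $J_1$ topology is $\HH_r$.

\noindent(b) If $c_-=0$ and $s\ne1$, then
$$
\liminf_{N\to\infty}\frac{S_N-a_N}{N^{1/s}(\ln\ln N)^{1-1/s}}=\sgn(1-s)\,s\,|1-s|^{1/s-1}\big(c_+|\Gamma(1-s)|\big)^{1/s}.
$$
\end{Cor}

For $\ell(N)=(\ln N)^\alpha$ the condition in (a) reads $\frac1{(r+1)s}<\alpha\le\frac1{rs}$, as in \cite{DL}. Our statement differs from theirs in two respects. For $s=1$ we subtract a drift, which is not negligible when $\alpha\le1$. For $s<1$, \cite{DL} also allows periodic and other non-Diophantine singularities. These are covered by Theorem~\ref{ThWalk} but in general not by the corollary, because a cluster does not merge into one jump in the $J_1$ topology.

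Theorem~\ref{ThStable} also controls trimmed sums. Deleting the $k(N)$ largest terms from $S_N$ and from $L(N)=\sum_{k\le N}(L(k)-L(k-1))$ leaves sums which differ by $O(k(N)N^{1/s-\lambda})$. So for $\phi\ge0$, $s<1$ and $k(N)\le N^{s\lambda/2}$, the trimmed strong law holds exactly when it holds for independent stable variables. The condition there is $k(N)/\ln\ln N\to\infty$ \cite{HM}, whereas \cite{AL} requires $k(N)/(\ln N)^\eps\to\infty$.

\subsection{Examples}
Let $f$ be a partially hyperbolic diffeomorphism of a compact manifold. We say that \emph{unstable plaques equidistribute exponentially fast} to $\mu$ if $\mu$ lies in the weakly closed convex hull of a family of probability measures $\pi$, each carried by a disc of bounded radius in a strong unstable leaf, such that uniformly over the family
\begin{equation}\label{Plaques}
|\pi(A\circ f^k)-\mu(A)|\le C\theta^k\|A\|.
\end{equation}
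For discs of a fixed size with H\"older densities this is the hypothesis of \cite{D04} and \cite[Appendix~A]{DFL}, with an exponential rate. The examples given there include time-one maps of contact Anosov flows, mostly contracting systems, and partially hyperbolic translations and automorphisms of homogeneous spaces.

Following \cite{DL}, a point $x$ is \emph{Diophantine} if for some $\eps>0$ and all small $\rho$ the ball $B(x,\rho)$ is disjoint from $f^{-k}B(x,\rho)$ for $1\le k\le\eps|\ln\rho|$.

\begin{Thm}\label{ThSmooth}
Let $\cM$ be a compact connected manifold of dimension $d$. Let $f$ be either a $C^2$ expanding map with absolutely continuous invariant probability $\mu$, or a partially hyperbolic diffeomorphism whose unstable plaques equidistribute exponentially fast to $\mu$.

\noindent(a) Condition \eqref{M} holds with $P=\mu$.

\noindent(b) Suppose that $\mu$ has a H\"older density. Let $\phi(y)=a\dist(y,x)^{-d/s}+\psi(y)$, where $a>0$, $0<s<2$ and $\psi$ is H\"older. Then Theorem~\ref{ThWalk} applies for every $x$. Theorem~\ref{ThStable} and Corollary~\ref{CorLIL} apply for $\mu$-almost every $x$ and, for expanding circle maps, for every Diophantine $x$.
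\end{Thm}

Next, let $\sigma$ be a self-similar probability measure on $\RR^m$, generated by finitely many contracting similarities and not supported in an affine hyperplane. Lebesgue measure on a cube and the natural measure on the middle third Cantor set are examples. For $\omega\in\RR^m$ and a primitive vector $(p,q)\in\ZZ^m\times\mathbb N$, let $\Theta(p,q)=q\,|q\omega-p|^m$. The norm is Euclidean, and $\mathrm v_m$ is the volume of its unit ball.

\begin{Thm}\label{ThDioph}
Let $\omega$ be distributed according to $\sigma$.

\noindent(a) For $0<s<2$, the sums
$$
S_n=\sum_{\substack{(p,q)\text{ primitive}\\ 2\le q\le e^n,\ \Theta(p,q)\le1}}\Theta(p,q)^{-1/s}
$$
satisfy the conclusions of Theorem~\ref{ThStable} and Corollary~\ref{CorLIL}, with $c_+=\mathrm v_m/\zeta(m+1)$ and $c_-=0$.

\noindent(b) Let $m=1$, and let $\mathsf a_i$ and $p_i/q_i$ be the partial quotients and convergents of $\omega$. The same conclusions hold for $S_n=\sum_{2\le q_i\le e^n}\mathsf a_{i+1}$, with $s=1$, $c_+=12/\pi^2$ and $c_-=0$.

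In both cases the law of $L$ does not depend on $\sigma$.
\end{Thm}

Theorems~\ref{ThSmooth} and~\ref{ThDioph} are proved in the appendices.

\subsection{A coupling lemma}
From now on $C$ and $c$ are positive constants which may change from line to line. We write $u\lesssim v$ if $u=O((\ln n)^Cv)$, where $n$ is the large parameter at hand. In almost sure statements the implied factor may be random, but the exponent $C$ is not.

For a random variable $V$ with countably many values, a $\sigma$-algebra $\cG$ and a law $\pi$, put
$$
\beta(V\,|\,\cG;\pi)=\EE\sum_v\big|\PP(V=v\,|\,\cG)-\pi(v)\big| .
$$
This quantity does not increase if $\cG$ is reduced, or if the same map is applied to $V$ and $\pi$. Set
$$
g_n=\lfloor(\ln n)^5\rfloor,\qquad t_n=n^{1/(2s)}(\ln n)^{3+6/s}.
$$

\begin{Lem}\label{LmCoupling}
Let $\nu$ be a law on $\ZZ$ with $\nu(|x|>t)\le Ct^{-s}(\ln t)^{2s}$ for $t\ge2$. Let $V_n$ be integer valued random variables such that
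\begin{itemize}
\item[(V1)] $\beta(V_n\,|\,V_j,\ j\le n-g_n;\ \nu)=O(n^{-3})$;
\item[(V2)] $\sum_n\PP\big(|V_n|>t_n\text{ and }|V_i|>t_i\text{ for some }i\in(n-g_n,n)\big)<\infty$.
\end{itemize}
Then there are independent $\xi_k$ with law $\nu$ such that $\big|\sum_{k\le n}(V_k-\xi_k)\big|\lesssim n^\gamma$ almost surely.
\end{Lem}

\begin{proof}
\emph{Large values.} Let $V_n'=V_n\one_{\{|V_n|>t_n\}}$, and let $\pi_n$ be the law of $x\one_{\{|x|>t_n\}}$ under $\nu$. Then $p_n:=\pi_n(x\ne0)\le Cn^{-1/2}(\ln n)^{-6}$. Let $H_n$ be the event that $V_i'\ne0$ for some $i\in(n-g_n,n)$. By (V1), $\PP(H_n)\le Cg_nn^{-1/2}(\ln n)^{-6}$.

An atom of $\sigma(V_1',\dots,V_{n-1}')$ either lies in $H_n$ or has the form $E\setminus H_n$, where $E$ is an atom of $\sigma(V_j',\ j\le n-g_n)$. In the second case, for $x\ne0$,
\begin{multline*}
\big|\PP(E\setminus H_n,V_n'=x)-\pi_n(x)\PP(E\setminus H_n)\big|\\
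\le\big|\PP(E,V_n'=x)-\pi_n(x)\PP(E)\big|+\PP(E\cap H_n,V_n'=x)+\pi_n(x)\PP(E\cap H_n).
\end{multline*}
The atoms inside $H_n$ contribute at most $\PP(H_n,V_n'\ne0)+p_n\PP(H_n)$ in total. Summing over all atoms and all $x\neq0$, we get
$$
\eps_n:=\EE\sum_{x\ne0}\big|\PP(V_n'=x\,|\,V_1',\dots,V_{n-1}')-\pi_n(x)\big|\le Cn^{-3}+2\PP(H_n,V_n'\ne0)+2p_n\PP(H_n).
$$
By (V2) and the bounds above, $\sum\eps_n<\infty$.

For each $n$, use a new independent uniform variable to couple the conditional law of $V_n'$ given $V_1',\dots,V_{n-1}'$ maximally with $\pi_n$. This produces $\xi_n'$ with $\PP(\xi_n'\ne V_n')\le\eps_n$. Given $V_1',\dots,V_{n-1}'$ and the earlier uniform variables, $\xi_n'$ has law $\pi_n$. Hence the $\xi_n'$ are independent. By the Borel--Cantelli lemma, $\xi_n'=V_n'$ for all large $n$.

Put $\xi_n=\xi_n'$ if $\xi_n'\ne0$. Otherwise draw $\xi_n$ independently from $\nu$ conditioned on $|x|\le t_n$. The $\xi_n$ are independent with law $\nu$, and $\xi_n'=\xi_n\one_{\{|\xi_n|>t_n\}}$.

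\emph{Small values.} Let $m_n=\int_{|x|\le t_n}x\,\rd\nu$ and $Z_n=V_n-V_n'-m_n$. For $N\le i\le n\le2N$, condition (V1) gives
$$
\EE Z_n^2\lesssim t_N^{2-s},\qquad\text{and}\qquad|\EE Z_iZ_n|\le Ct_N^2N^{-3}\quad\text{if }i\le n-g_n .
$$
Bounding the remaining covariances by the Cauchy--Schwarz inequality, we obtain $\EE(\sum_{n\in J}Z_n)^2\lesssim|J|\,t_N^{2-s}$ for every interval $J\subset[N,2N]$. Splitting initial segments into dyadic intervals, as in the Rademacher--Menshov inequality, yields
$$
\EE\max_{N\le n\le2N}\Big(\sum_{k=N}^nZ_k\Big)^2\lesssim Nt_N^{2-s}\lesssim N^{2\gamma}.
$$
Chebyshev's inequality and the Borel--Cantelli lemma along $N=2^j$ show that $|\sum_{k\le n}Z_k|\lesssim n^\gamma$ almost surely. The sequence $\xi_n$ also satisfies (V1), so the same bound holds for the sums of $\xi_k-\xi_k'-m_k$. Subtracting the two sums completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{ThWalk} and~\ref{ThStable}}
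The following lemma contains all of the dynamics. It is proved in Section~\ref{ScClusters}.

\begin{Lem}\label{LmClusters}
Under the hypotheses of Theorem~\ref{ThWalk} there are a law $\nu$, depending only on $(f,\mu,\phi)$, and random variables $V_n$ which satisfy the hypotheses of Lemma~\ref{LmCoupling} and have the following properties.
\begin{itemize}
\item[(a)] Almost surely $|S_n-\sum_{k\le n}V_k|\lesssim n^{1/2}+R_n$. Also $P(R_n>n^\gamma)\lesssim n^{-s\gamma}$.
\item[(b)] If \eqref{N} holds, then $R_n\lesssim n^{1/(s(1+\kappa))}$ almost surely. Moreover, $\nu$ can be coupled with the law of $\phi$ under $\mu$ so that the difference $\Delta$ satisfies $\PP(|\Delta|>t)\lesssim t^{-s(1+\kappa)}$.
\item[(c)] If $s>1$, then the mean of $\nu$ is $\mu(\phi)$.
\end{itemize}
\end{Lem}

Since $\gamma>1/2$, Theorem~\ref{ThWalk} follows from part (a) and Lemma~\ref{LmCoupling}.

Now assume the hypotheses of Theorem~\ref{ThStable}. By Theorem~\ref{ThWalk} and part (b),
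$$
S_n=\xi_1+\dots+\xi_n+O(n^{1/s-\lambda})
$$
for some $\lambda>0$. Choose $\eta>0$ with $(1-\eta)(1+\kappa)>1$. Comparing $\nu(\pm x>t)$ with $\mu(\pm\phi>t\pm t^{1-\eta})$ by means of (b), we see that $\nu$ satisfies \eqref{Tail} with a smaller $\delta$.

Take a stable law with the L\'evy measure in the statement, strictly stable if $s<1$. It also satisfies \eqref{Tail} for some $\delta>0$ \cite[\S2.5]{Z86}. Inverting \eqref{Tail} shows that, for some $\eta'\in(0,1/s)$ and all $u\le1/2$, the quantiles of both laws at the levels $1-u$ and $u$ are
$$
(c_+/u)^{1/s}+O(u^{-1/s+\eta'})\quad\text{and}\quad-(c_-/u)^{1/s}+O(u^{-1/s+\eta'}),
$$
respectively. This includes the case where $c_+$ or $c_-$ is zero.

Write each $\xi_k$ as the quantile function of $\nu$ at an independent uniform variable, and let $\zeta_k$ be the stable quantile at the same variable. Then $\EE|\xi_k-\zeta_k|^p<\infty$ for some $p\in(s,2)$. If $s<1$, we take $p<1$. If $s\ge1$, we shift the stable law so that $\EE(\xi_k-\zeta_k)=0$. The Marcinkiewicz--Zygmund strong law gives $\sum_{k\le n}(\xi_k-\zeta_k)=o(n^{1/p})$ almost surely. Finally, interpolate the sums $\zeta_1+\dots+\zeta_n$ to a L\'evy process $L$. For $s>1$ its mean is identified by (c). \qed

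\subsection{Proof of Corollary~\ref{CorLIL}}
By Theorem~\ref{ThStable} we may replace $S_n$ by $L(n)$.

(a) The convergence of the second series forces $\ell(N)\to\infty$. Put $u(N)=N^{1/s}\ell(N)$ and fix $\delta>0$. On $[0,2^k]$ write
$$
L(t)=J_k(t)+Q_k(t)+m_kt,
$$
where $J_k$ is the sum of the jumps exceeding $\delta u(2^k)$ in absolute value, and $Q_k$ is the compensated sum of the other jumps. Integrating the L\'evy measure gives $Nm_k-a_N=o(u(N))$, uniformly for $2^{k-1}<N\le2^k$.

The number of jumps of $J_k$ is Poisson with mean $C\delta^{-s}\ell(2^k)^{-s}$. The variance of $Q_k(2^k)/(\delta u(2^k))$ is of the same order. By Bennett's inequality for martingales,
$$
\PP\big(J_k\text{ has more than }r\text{ jumps}\big)+\PP\Big(\sup_{t\le2^k}|Q_k(t)|>(r+1)\delta u(2^k)\Big)\le C_\delta\,\ell(2^k)^{-(r+1)s}.
$$
This is summable. Hence almost surely, for large $k$ and $2^{k-1}<N\le2^k$,
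\begin{equation}\label{NearStep}
J_k(\lfloor N\cdot\rfloor)\in\HH_r\quad\text{and}\quad\big\|W_N-J_k(\lfloor N\cdot\rfloor)/u(N)\big\|_\infty\le C\delta,
\end{equation}
with $C$ independent of $\delta$. So the uniform distance from $W_N$ to $\HH_r$ tends to zero. The set $\HH_r$ is invariant under time changes and closed under uniform limits. It therefore contains all $J_1$ limit points. This settles the case $r=0$.

Conversely, let $r\ge1$, and let $h\in\HH_r$ have exactly $r$ jumps, of sizes $x_j$ at times $0<\tau_1<\dots<\tau_r\le1$. Put $N_k=2^{qk}$, where $2^{-q}<\tau_1/2$, and take $\delta$ small in terms of $h$. Let $E_k$ be the event that for each $j$ the process $L$ has a jump at a time in $N_k(\tau_j-\delta,\tau_j)$ with size in $u(N_k)(x_j-\delta,x_j+\delta)$.

The events $E_k$ concern disjoint time intervals, so they are independent. Also $\PP(E_k)\ge c\,\ell(N_k)^{-rs}$, which is not summable because $\ell$ is monotone. Thus infinitely many $E_k$ occur. For large $k$, by \eqref{NearStep}, the $r$ jumps provided by $E_k$ are all the jumps of $J_{qk}$. Take $N=N_k$ if $\tau_r<1$. If $\tau_r=1$, let $N$ be the time of the last of these jumps, rounded up. In both cases the $J_1$ distance from $W_N$ to $h$ is at most $C_h\delta$. Letting $\delta\to0$ along a sequence, and letting $h$ run through a countable dense subset of $\HH_r$, we obtain (a).

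(b) Here $L_0(t)=L(t)-ta_N/N$ is strictly stable without negative jumps, and $\EE e^{-uL_0(1)}=\exp(-c_+\Gamma(1-s)u^s)$. For $L_0$ at real times, the formula in (b) is the LIL of Fristedt \cite{Fristedt} if $s<1$, and of Zolotarev \cite{Z64} if $s>1$; see also \cite{Mijnheer}. The downward oscillation of $L_0$ on $[n,n+1]$ has exponential moments, so it is $O(\ln n)$ almost surely. The lower limit along the integers is therefore the same. \qed

\section{Proof of Lemma~\ref{LmClusters}}\label{ScClusters}

\subsection{Rounding the observable}
We first replace $X_k$ by an integer valued sequence which forgets its past in total variation.

\begin{Lem}\label{LmSmooth}
There are functions $\phi_k$ with $\|\phi_k\|\le(k+1)^C$ such that $e_k=\min(1,|\phi-\phi_k|)$ satisfies $\mu(e_k)+P(e_k\circ f^k)\le Ck^{-4}$.
\end{Lem}

\begin{proof}
We may assume that $k$ is large. Put $\delta=k^{-4}$, $K=\delta^{-1/s}$ and $K'=2K\delta^{-b}$. The set $G=G_\delta\cap\{|\phi|\le K\}$ has $\mu(G)\ge1-C\delta$. Define
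$$
\phi_k(z)=\min\Big\{K,\ \inf_{y\in G}\big(\phi(y)+K'\dist(y,z)\big)\Big\}.
$$
Then $\|\phi_k\|\le K+K'$. Suppose that $\dist(z,G)<\delta^b$, so that $\phi(z)\le K+\delta$. Points $y\in G$ with $\dist(y,z)\ge\delta^b$ contribute at least $K$ to the infimum, and the other points of $G$ satisfy $|\phi(y)-\phi(z)|\le\delta$. Hence
$$
\phi(z)-\delta\le\phi_k(z)\le\phi(z)+\delta+K'\dist(z,G).
$$
It follows that $e_k\le\delta+A$ everywhere, where $A=\min(1,K'\dist(\cdot,G))$. We have $\mu(A)\le C\delta$. By \eqref{M} with $F=1$, also $P(A\circ f^k)\le C\delta+C\theta^k(1+K')$.
\end{proof}

Let $U_k$ be independent, uniform on $[0,1)$, and independent of $y$. Define
$$
Y_k=\lfloor\phi_k(f^ky)+U_k\rfloor\quad(k\ge1),\qquad Y_k=0\quad(k\le0).
$$
For a real number $a$, the variable $\lfloor a+U_k\rfloor$ has mean $a$ and equals $v$ with probability $(1-|a-v|)_+$. Changing $a$ to $a'$ changes this variable with probability $\min(1,|a-a'|)$. By Lemma~\ref{LmSmooth},
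\begin{equation}\label{YvsX}
\PP\big(Y_k\ne\lfloor X_k+U_k\rfloor\big)\le Ck^{-4}.
\end{equation}
Given $y$, the variables $\lfloor X_k+U_k\rfloor-X_k$ are independent, centered and bounded by $1$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{Round}
|Y_n-X_n|\le1\text{ for large }n,\qquad\Big|S_n-\sum_{k\le n}Y_k\Big|\lesssim n^{1/2}.
\end{equation}

Let $(\bar X_k,\bY_k)_{k\in\ZZ}$ be the two-sided stationary sequence which has the finite dimensional distributions of $(\phi(f^ky),\lfloor\phi(f^ky)+U_k\rfloor)$ when $y$ has law $\mu$. Let $\Pi_h$ be the law of $(\bY_0,\dots,\bY_h)$.

\begin{Lem}\label{LmWindow}
For $n\ge2$, $0\le h\le n$ and $1\le g\le n$,
$$
\beta\big((Y_n,\dots,Y_{n+h})\,\big|\,Y_j,\ j\le n-g;\ \Pi_h\big)\le C(h+1)n^{-4}+n^{C(h+1)}\theta^g .
$$
\end{Lem}

\begin{proof}
For $v\in\ZZ^{h+1}$ put
$$
A_v(z)=\prod_{j=0}^h\big(1-|\phi_{n+j}(f^jz)-v_j|\big)_+ .
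$$
Then $A_v(f^ny)$ is the probability, given $y$, that $(Y_n,\dots,Y_{n+h})=v$. Since $f$ is Lipschitz, $\|A_v\|\le n^{C(h+1)}$. At most $n^{C(h+1)}$ of the functions $A_v$ are nonzero.

Let $H$ be \emph{any} function of $Y_1,\dots,Y_{n-g}$ with $|H|\le1$. Averaging over the $U_k$ gives $\EE(H\,|\,y)=F(y,\dots,f^{n-g}y)$, where $\|F\|\le1+2\sum_{k\le n}\|\phi_k\|\le n^C$. Given $y$, the $Y_k$ are independent. Therefore \eqref{M} gives
$$
\Big|\EE\big[H\,\big(\one_{\{(Y_n,\dots,Y_{n+h})=v\}}-\mu(A_v)\big)\big]\Big|\le n^{C(h+1)}\theta^g .
$$
Choose for $H$ the sign of the conditional expectation of the second factor given $Y_1,\dots,Y_{n-g}$, and sum over $v$. It remains to note that
\[
\sum_v|\mu(A_v)-\Pi_h(v)|\le2\sum_{j=0}^h\mu(e_{n+j})\le C(h+1)n^{-4}.\qedhere
\]
\end{proof}

Fix $c>0$. Taking $h=0$, we find that for $t\ge1$ and $n/2\le i,j\le2n$,
\begin{equation}\label{Pairs}
\begin{aligned}
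\PP(|Y_i|>t)&\le C(t^{-s}+n^{-4}),\\
\PP(|Y_i|>t,\ |Y_j|>t)&\le C(t^{-2s}+n^{-4})\quad\text{if }|i-j|\ge c(\ln n)^2.
\end{aligned}
\end{equation}

\subsection{Collecting the clusters}
Let $w(t)=\lfloor\ln^2(1+|t|)\rfloor$. Given a sequence $v=(v_k)_{k\in\ZZ}$, we call $[k-w(v_k),k+w(v_k)]$ the \emph{window} of $k$. Let $T(k)$ be the leftmost point of this window at which $|v_j|$ is maximal. We move the value $v_k$ to the site $T(k)$, and define
$$
\Psi_j(v)=\sum_{k:\,T(k)=j}v_k .
$$
The construction commutes with the shift. If $T(k)=j$, then $|v_k|\le|v_j|$, and hence $|k-j|\le w(v_k)\le w(v_j)$. Consequently
\begin{equation}\label{Local}
|\Psi_j(v)|\le(2w(v_j)+1)|v_j|,\quad\text{and $\Psi_j(v)$ depends only on the $v_i$ with }|i-j|\le2w(v_j).
\end{equation}

We set $V_n=\Psi_n(Y)$, and let $\nu$ be the law of $\Psi_0(\bY)$. The tail bound required in Lemma~\ref{LmCoupling} follows from \eqref{Local}. Since $|Y_j|\le(j+1)^C+1$, we also have the deterministic bound
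\begin{equation}\label{Short}
w(Y_j)\le C\ln^2(j+1),\qquad j\ge1.
\end{equation}

\emph{Proof of} (V1). Let $n$ be large and $h=\lfloor(\ln n)^3\rfloor$. By \eqref{Local} and \eqref{Short}, the variables $V_j$ with $j\le n-g_n$ are functions of the $Y_i$ with $i\le n-g_n+h$. Also $V_n$ is the value of $\Psi_0$ on the block $(Y_{n+i})_{|i|\le h}$ extended by zeros. The same function of $(\bY_i)_{|i|\le h}$ equals $\Psi_0(\bY)$ unless $2w(\bY_0)>h$, and this event has probability $O(n^{-3})$. Apply Lemma~\ref{LmWindow} to the block, with gap $g_n-2h$. The quantity in (V1) is then at most
$$
O(n^{-3})+e^{C(\ln n)^4}\theta^{g_n-2h}=O(n^{-3}).
$$

\emph{Proof of} (V2). Put $t'=t_n/(\ln n)^3=n^{1/(2s)}(\ln n)^{6/s}$. Suppose that $n$ is large and that $|V_i|>t_i$ and $|V_n|>t_n$, where $n-g_n<i<n$. Each of $V_i$ and $V_n$ is a sum of $O((\ln n)^2)$ terms. So there are $k$ and $l$ with
$$
T(k)=i,\qquad T(l)=n,\qquad|Y_k|>t',\qquad|Y_l|>t'.
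$$
The windows of $k$ and $l$ lie in $I=[n-2g_n,n+g_n]$, and both have radius at least $w(t')$.

The set $E=\{j\in I:|Y_j|>t'\}$ contains $k$ and $l$. If its diameter were at most $w(t')$, it would lie in both windows. Then $T(k)$ and $T(l)$ would both be the leftmost maximum point of $|Y_j|$ on $E$, which contradicts $i\ne n$. Hence $E$ contains two points at distance more than $w(t')\ge c(\ln n)^2$. By \eqref{Pairs}, the probability of this is at most
$$
Cg_n^2\big((t')^{-2s}+n^{-4}\big)\le\frac C{n(\ln n)^2},
$$
which is summable.

\subsection{Controlling the mass in transit}
\emph{Proof of} (a). If $Y_k\ne0$, then $T(k)\ge1$. Therefore
$$
\sum_{k\le n}Y_k-\sum_{j=1}^nV_j=\sum_{k\le n<T(k)}Y_k-\sum_{T(k)\le n<k}Y_k .
$$
For each $k$ on the right, \eqref{Short} shows that $k$ and $T(k)$ are within $C(\ln n)^2$ of $n$. Moreover $T(k)\ne k$ and $|Y_k|\le|Y_{T(k)}|$. By \eqref{Round}, $|Y_k|\le R_n+1$ for large $n$. There are $O((\ln n)^2)$ terms, so the first assertion follows from \eqref{Round}. The second follows from \eqref{YvsX}, the first line of \eqref{Pairs}, and a union bound.

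\emph{Proof of} (b). Put $t=n^{1/(s(1+\kappa))}(\ln n)^{8/s}$. By \eqref{YvsX} and Lemma~\ref{LmWindow}, the probability that $R_n>t+2$ is at most $O(n^{-3})$ plus the probability that $|\bar X_k|>t$ for two indices with $|k|\le(\ln n)^3$. By \eqref{N} the latter is at most
$$
C(\ln n)^6\,t^{-s(1+\kappa)}\le\frac C{n(\ln n)^2}.
$$
The Borel--Cantelli lemma gives the bound on $R_n$.

Next take $\Delta=\Psi_0(\bY)-\bar X_0$. With $T$ now defined from $\bY$, we have
$$
\Delta=(\bY_0-\bar X_0)-\bY_0\one_{\{T(0)\ne0\}}+\sum_{k\ne0,\ T(k)=0}\bY_k .
$$
The event $|\bY_0|>t^2$ has probability $O(t^{-2s})$. Outside it the sum has $O((\ln t)^2)$ terms. So if $|\Delta|>t$, there is $k\ne0$ with $|k|\le C(\ln t)^2$ such that both $|\bY_0|$ and $|\bY_k|$ exceed $ct/(\ln t)^2$. Indeed, take $k=T(0)$ if the second term is large, and the index of a large summand otherwise. By \eqref{N}, this has probability $\lesssim t^{-s(1+\kappa)}$.

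\emph{Proof of} (c). For $s>1$ the variable $\bY_0$ is integrable. By stationarity,
$$
\EE\Psi_0(\bY)=\sum_k\EE\big[\bY_k\one_{\{T(k)=0\}}\big]=\sum_k\EE\big[\bY_0\one_{\{T(0)=-k\}}\big]=\EE\bY_0=\mu(\phi).
$$
The same computation with absolute values justifies the interchange of sum and expectation. This completes the proof of Lemma~\ref{LmClusters}. \qed

\appendix

\section{Loss of memory in the examples}\label{AppMemory}

\begin{proof}[Proof of Theorem~\ref{ThSmooth}(a)]
Let $f$ be expanding, and let $\mathcal L$ be its transfer operator with respect to $\mu$. Put $\tilde F(y)=F(y,\dots,f^ny)$. Inverse branches are contracting and have bounded distortion, so $\|\mathcal L^n\tilde F\|\le C\|F\|$. The integral in \eqref{M} equals $\mu\big(\mathcal L^n\tilde F\cdot(A\circ f^k-\mu(A))\big)$. It is bounded as required by the exponential decay of correlations \cite{Viana}.

Let $f$ be partially hyperbolic, and put $j=\lfloor k/2\rfloor$. By invariance, the integral in \eqref{M} is the $\mu$-integral of the continuous function
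$$
z\mapsto F(f^{-n-j}z,\dots,f^{-j}z)\,\big(A(f^{k-j}z)-\mu(A)\big).
$$
On an unstable disc the first factor is constant up to $C\|F\|e^{-cj}$. By \eqref{Plaques}, the integral with respect to each $\pi$ is at most $C(e^{-cj}+\theta^{k-j})\|F\|\|A\|$ in absolute value. This bound passes to the closed convex hull.
\end{proof}

For Theorem~\ref{ThDioph}, let $\cM$ be the space of unimodular lattices in $\RR^m\times\RR$. It carries the Haar probability $\mu$ and the distance induced by a right invariant Riemannian metric on $\mathrm{SL}_{m+1}(\RR)$. Let
$$
f=\diag(e^{1/m},\dots,e^{1/m},e^{-1}),\qquad u(\omega)(v_1,v_2)=(v_1+v_2\omega,\,v_2),\qquad\Lambda_\omega=u(\omega)\ZZ^{m+1}.
$$
Let $P$ be the law of $\Lambda_\omega$, and let $\lambda_1(\Lambda)$ be the length of a shortest nonzero vector of $\Lambda$.

We use \cite[Theorem~1.2]{BHZ}. It provides $C,c>0$ and an integer $l$ such that, for every $\Lambda\in\cM$, $k\ge1$ and smooth $A$ with bounded derivatives up to order $l$,
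$$
\Big|\int A(f^ku(\omega)\Lambda)\,\rd\sigma(\omega)-\mu(A)\Big|\le C\,\|A\|_{C^l}\,\mathrm{inj}(\Lambda)^{-1}e^{-ck}.
$$
For Lebesgue measure such estimates go back to Kleinbock and Margulis \cite{KM}. The injectivity radius satisfies $\mathrm{inj}(\Lambda)\ge c\lambda_1(\Lambda)^{m+1}$ \cite{KM}. Smoothing a Lipschitz function by convolution on the group at an exponentially small scale, we obtain, for some $\theta<1$,
\begin{equation}\label{BHZ}
\Big|\int A(f^ku(\omega)\Lambda)\,\rd\sigma(\omega)-\mu(A)\Big|\le C\|A\|\min\big(1,\lambda_1(\Lambda)^{-m-1}\theta^k\big).
\end{equation}

\begin{Lem}\label{LmLattice}
The triple $(f,\mu,P)$ satisfies \eqref{M}.
\end{Lem}

\begin{proof}
We first show that, uniformly in $i\ge0$,
\begin{equation}\label{NonDiv}
\sigma\big(\lambda_1(f^i\Lambda_\omega)<\eps\big)\le C\eps^c .
\end{equation}
The event is empty unless $e^{-i}\le C\eps$. The function $A=\min(1,(1+\ln(\eps/\lambda_1))_+)$ equals $1$ where $\lambda_1\le\eps$. It has bounded norm, and $\mu(A)\le C\eps^{m+1}$. So \eqref{NonDiv} follows from \eqref{BHZ} with $\Lambda=\ZZ^{m+1}$.

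Put $\tau=e^{1+1/m}$, so that $f^iu(\omega)=u(\tau^i\omega)f^i$. Let $j=\lfloor k/2\rfloor$. Iterate the self-similarity relation until the contraction ratio first becomes at most $\tau^{-n-j}$. This writes $\sigma$ as a convex combination of its images $\sigma_\alpha$ under maps
$$
\omega'\mapsto\omega=\tau^{-n-j}\rho_\alpha O_\alpha\omega'+b_\alpha,\qquad c\le\rho_\alpha\le1,\quad O_\alpha\text{ orthogonal}.
$$
On the support of $\sigma_\alpha$ we have $\dist(f^i\Lambda_\omega,f^i\Lambda_{b_\alpha})\le C\tau^{i-n-j}$ for $i\le n+j$. In particular, the factor $F$ in \eqref{M} is constant there up to $C\|F\|\tau^{-j}$.

Let $z_\alpha=f^{n+j}\Lambda_{b_\alpha}$ and $D_\alpha=\diag(\rho_\alpha^{1/(m+1)}O_\alpha,\rho_\alpha^{-m/(m+1)})$. Then
$$
f^{n+k}\Lambda_\omega=D_\alpha f^{k-j}u(\omega')D_\alpha^{-1}z_\alpha .
$$
The matrices $D_\alpha$ have determinant $\pm1$ and stay in a compact set. They therefore preserve $\mu$ and are uniformly bi-Lipschitz on $\cM$. By \eqref{BHZ},
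$$
\Big|\int A(f^{n+k}\Lambda_\omega)\,\rd\sigma_\alpha(\omega)-\mu(A)\Big|\le C\|A\|\min\big(1,\lambda_1(z_\alpha)^{-m-1}\theta^{k-j}\big).
$$
On the support of $\sigma_\alpha$, the number $\lambda_1(z_\alpha)$ is comparable to $\lambda_1(f^{n+j}\Lambda_\omega)$. By \eqref{NonDiv}, the average over $\alpha$ of the last minimum is exponentially small in $k$, uniformly in $n$.
\end{proof}

\section{Good observables}\label{AppObs}

\begin{proof}[Proof of Theorem~\ref{ThSmooth}(b)]
To see that $\phi$ is regular, take for $G_\delta$ the complement of $B(x,c\delta^{1/d})$. For large $t$, the set $\{|\phi|>t\}$ lies between the balls around $x$ of radii $(a/(t\pm C))^{s/d}$. Since the density is H\"older, \eqref{Tail} holds with $c_-=0$, and $c_+>0$ whenever the density is positive at $x$. It remains to check \eqref{N}.

Let $f$ be an expanding circle map, $x$ a Diophantine point and $B=B(x,\rho)$. The set $B\cap f^{-k}B$ is empty for $k\le\eps|\ln\rho|$. For larger $k$, decay of correlations for $BV$ against $L^1$ \cite{Viana} gives
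$$
\mu(B\cap f^{-k}B)\le\mu(B)^2+C\theta^k\mu(B)\le C\rho^{1+\kappa}.
$$

In the general case we use an averaging argument, as in \cite{DFL}. Cover $\cM$ by $O(\eta^{-d})$ balls of radius $\eta$, and apply \eqref{M} with $n=0$ to bump functions around these balls. This gives
$$
\mu\big(\dist(y,f^ky)\le\eta\big)\le C(\eta^d+\eta^{-d-2}\theta^k).
$$
Let $k_0=\lceil\eps|\ln\rho|\rceil$, with $\eps$ small. Suppose that $k<k_0$ and $\dist(y,f^ky)\le2\rho$. Choose a multiple $k'$ of $k$ in $[k_0,2k_0)$. Since $f$ is Lipschitz, $\dist(y,f^{k'}y)\le\rho^{1/2}$. Now apply the last display with $\eta$ a small power of $\rho$, at time $k'$ if $k<k_0$ and at time $k$ otherwise. We get $\mu(\dist(y,f^ky)\le2\rho)\le C\rho^c$ for all $k\ge1$. By Fubini's theorem,
$$
\int\mu\big(B(x,\rho)\cap f^{-k}B(x,\rho)\big)\,\rd\mu(x)\le C\rho^{d+c}.
$$
By Markov's inequality and the Borel--Cantelli lemma, for almost every $x$ the integrand is at most $\rho^{d+c/2}$ for all large $j$, $\rho=2^{-j}$ and $k\le j^5$. This implies \eqref{N}.
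\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThDioph}]
(a) For $v=(v_1,v_2)$ let $\Theta(v)=|v_1|^mv_2$, a function invariant under $f$. The set
$$
B_\eps=\{v:\ 1/e<v_2\le1,\ \Theta(v)\le\eps\}
$$
has volume $\mathrm v_m\eps$. Let $\phi(\Lambda)$ be the sum of $\Theta(v)^{-1/s}$ over the primitive $v\in\Lambda\cap B_1$, with $\phi=0$ on the null set where this sum is infinite. For $\omega\notin\mathbb Q^m$, the ergodic sum of $\phi$ at $\Lambda_\omega$ is the sum in the theorem. By Lemma~\ref{LmLattice}, it suffices to check regularity, \eqref{Tail} and \eqref{N}.

We use Siegel's formula \cite{Siegel}: the mean number of nonzero lattice vectors in a set is its volume, and the mean number of primitive ones is its volume divided by $\zeta(m+1)$.

\emph{Regularity.} Fix a ball containing the unit neighborhood of $B_1$. Let $G_\delta$ consist of the lattices which have at most $C/\delta$ nonzero vectors in this ball, none of them within $c\delta$ of $\partial B_1\cup\{v_1=0\}$. By Siegel's formula, $\mu(G_\delta)\ge1-\delta$ for suitable $C$ and $c$. If a lattice in $G_\delta$ is moved by at most $\delta^b$, with $b$ large, then the same vectors contribute to $\phi$, and each term changes by at most $\delta^{b-C}$. So $\phi$ is regular.

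\emph{Pairs of vectors.} We claim that for $k\ge0$ and $\eps,\eps'\in(0,1]$,
\begin{equation}\label{TwoPoint}
\int\#\big\{(v,w):\ v\ne w\text{ primitive in }\Lambda,\ v\in B_\eps,\ w\in f^{-k}B_{\eps'}\big\}\,\rd\mu(\Lambda)\le C\eps\eps' .
\end{equation}
Such $v$ and $w$ are linearly independent. For $m\ge2$, the mean number of linearly independent pairs in a product of two sets is the product of their volumes \cite{Rogers}, and \eqref{TwoPoint} follows.

For $m=1$, put $v'=(-1/v_2,0)$. The pairs $(\Lambda,v)$ with $v$ primitive are parametrized by $\Lambda=\ZZ v+\ZZ(v'+\tau v)$, $\tau\in[0,1)$, with measure proportional to $\rd v\,\rd\tau$. So the left side of \eqref{TwoPoint} is at most
$$
C\sum_{j\ne0}\mathrm{Leb}\big\{(v,\tau)\in B_\eps\times\RR:\ jv'+\tau v\in f^{-k}B_{\eps'}\big\}.
$$
On these sets
$$
e^{k-1}<\tau<e^{k+1},\qquad|v_1|\le e\eps,\qquad|\tau v_1-j/v_2|\le\eps'e^{1-k}.
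$$
Suppose that $\eps'e^{1-k}\le1/2$. Then $|j|\le2e\tau\eps$, and for given $j,\tau,v_2$ the coordinate $v_1$ lies in an interval of length $2\eps'e^{1-k}/\tau$. Summing over $j\ne0$ and integrating in $\tau$ and $v_2$ gives $C\eps\eps'$. Otherwise $k\le1$ and $\eps'>1/(2e)$. Then $j$ and $\tau$ are bounded, and the sum is at most $C\eps\le C'\eps\eps'$.

\emph{Tails and clusters.} Let $\phi^*$ be the largest term of $\phi$, or zero if there is none. Siegel's formula, \eqref{TwoPoint} and the Bonferroni inequalities give
$$
\mu(\phi^*>t)=\frac{\mathrm v_m}{\zeta(m+1)}\,t^{-s}+O(t^{-2s}),\qquad\mu(\phi^*>t,\ \phi^*\circ f^k>t)\le Ct^{-2s}\quad(k\ge1).
$$
Let $\phi'$ be the sum of the terms of $\phi$ which do not exceed $t^{3/4}$. If $\phi-\phi^*>t$, then either two terms exceed $t^{3/4}$, which has probability $O(t^{-3s/2})$, or $\phi'>t$. By Siegel's formula and \eqref{TwoPoint},
$$
\mu\big((\phi')^2\big)\le Ct^{3(2-s)/4}+C\Big(\int_0^{t^{3/4}}\min(1,x^{-s})\,\rd x\Big)^2\le Ct^{3(2-s)/4}.
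$$
Hence $\mu(\phi-\phi^*>t)=O(t^{-3s/2}+t^{-s-(2-s)/4})$. Both \eqref{Tail} and \eqref{N} therefore pass from $\phi^*$ to $\phi$.

(b) Let $m=s=1$. For a primitive $v\in\Lambda\cap B_1$ with $v_1\ne0$, let $w\in\Lambda$ be the unique vector with
$$
v_1w_2-w_1v_2=\sgn v_1,\qquad0\le w_2<v_2 .
$$
Put $\mathsf a(v)=\lfloor-w_1/v_1\rfloor$, and let $\tilde\phi(\Lambda)$ be the sum of $\mathsf a(v)$ over all such $v$. Since
$$
-w_1/v_1=1/\Theta(v)-w_2/v_2,
$$
we have $\mathsf a(v)\ge0$ and $|\mathsf a(v)-1/\Theta(v)|\le2$.

Let $\omega$ be irrational, and let $v$ and $w$ be the images under $f^k$ of $(q\omega-p,q)$ and $(q'\omega-p',q')$, with $q\ge2$. Then $p'/q'$ is the penultimate convergent in one of the two continued fraction expansions of $p/q$, and $\omega=(pz+p')/(qz+q')$ with $z=-w_1/v_1$. As in Legendre's criterion, $p/q$ is a convergent $p_i/q_i$ of $\omega$ if and only if $z>1$, and in that case $\mathsf a_{i+1}=\lfloor z\rfloor$. Every convergent has $\Theta<1$. So the ergodic sum of $\tilde\phi$ at $\Lambda_\omega$ is the sum in (b).

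A unimodular planar lattice with two independent vectors in $B_1$ lies in a fixed compact set. Hence $B_1$ contains a bounded number of primitive vectors, and $\tilde\phi=\phi+O(1)$. This gives \eqref{Tail} and \eqref{N} for $\tilde\phi$.

Finally, on $G_\delta$ the vectors $v-w$ and $w+jv$, $0\le j\le\mathsf a(v)+1$, have length at most $C/\delta$. As long as $v$ stays in $B_1$ and off the axes, $\mathsf a(v)$ can change only when one of these vectors crosses a coordinate axis. Remove from $G_\delta$ the lattices with a nonzero vector of length at most $C/\delta$ within $\delta^2$ of an axis. By Siegel's formula they have measure $O(\delta)$. For $b$ large, $\tilde\phi$ is constant on the ball of radius $\delta^b$ around each remaining lattice. Thus $\tilde\phi$ is regular, and Theorem~\ref{ThStable} applies.
\end{proof}

\end{document}
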